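\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\mf}{\mathsf}
\newcommand{\fB}{\mf{B}}
\newcommand{\fN}{\mf{N}}
\newcommand{\fc}{\mf{c}}
\newcommand{\ff}{\mf{f}}
\newcommand{\fg}{\mf{g}}
\newcommand{\fh}{\mf{h}}
\newcommand{\fs}{\mf{s}}
\newcommand{\fz}{\mf{0}}
\newcommand{\A}{\Rightarrow}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\les}{\le_\cA}
\newcommand{\num}[1]{\overline{#1}}

\begin{document}

\title{On the decidability of size inference in sized-types based
termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
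Sized-types based termination (SBT) relies on annotations that bound
the size of the result of each function. Complete procedures for
finding them were known for the algebra of the successor. For richer
algebras, one had to use heuristics or to fix their shape in advance.

We prove that the existence of annotations establishing the termination
of a simply-typed higher-order rewrite system is decidable for the
whole algebra generated by $0$, $1$, $+$, $\max$, $\min$ and
multiplication by $\infty$. Every constructor system has a principal
annotation in this algebra. We then show that principal annotations are
not computable, that the decision problem is not primitive recursive,
and that it becomes undecidable if multiplication by $\infty$ is
removed. If predecessor, halving or multiplication is added, then no
decidable termination criterion contains SBT.
\end{abstract}

\section{Introduction}

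Sized types go back to Hughes, Pareto and Sabry \cite{hps} and to
Gim\'enez \cite{gimenez}. They refine a base type $\fB$ into types
$\fB^a$, where the expression $a$ belongs to some {\em size algebra}
and bounds the size of terms. List reversal with an accumulator, for
instance, has type $\mf{L}^\alpha\A\mf{L}^\beta\A\mf{L}^{\alpha+\beta}$.
SBT uses such bounds to compare the arguments of recursive calls, even
when these arguments are computed by other functions.

Blanqui and Roux \cite{br} showed that size annotations provide a
quasi-model in the sense of Zantema's semantic labelling
\cite{zantema}. The two methods therefore share their main difficulty:
somebody has to supply the model. Automating SBT by inferring the
annotations is one of the problems left open in \cite{br}.

The successor algebra is well understood. Barthe, Gr\'egoire and
Pastawski \cite{bgp} gave a complete inference algorithm for programs
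whose recursive definitions carry some marks, and this approach has
been implemented in Coq \cite{clb}. Blanqui \cite{blanqui18} proved that
successor constraints can be solved in polynomial time. He also lists
three richer algebras, obtained by adding $\max$, $+$, or both. With
addition, annotations are given by the user or found by heuristics
\cite{chinkhoo}. Avanzini and Dal Lago \cite{adl} reduce inference to
inequalities with unknown functions, which they pass to an incomplete
solver. The decidability results for the related synthesis of
quasi-interpretations bound the shape of the functions
\cite{amadio,pechoux}. Moreover, the existence of a linear
interpretation over $\bN$ proving termination is undecidable
\cite{mmt}.

In this paper, we show that inference is decidable, with no bound on
shapes or coefficients, for an algebra $\cA$ that contains the four
algebras just mentioned. It has two more operations: $\min$, and
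multiplication by $\infty$, where $\infty\cdot0=0$. The main point is
that the functions definable in $\cA$ are well-quasi-ordered and closed
under arbitrary least upper bounds. It follows that a system of
inequalities with unknown functions has a solution in $\cA$ as soon as
it has one in every finite truncation of $\cA$. Both solvability and
unsolvability then have finite witnesses.

The procedure cannot be replaced by a computation of the best
annotation, which exists but is not computable. Nor can it be replaced
by a search among annotations of primitive recursive length. We also
show that the result fails for the most natural modifications of $\cA$.

{\bf Outline.} After fixing notations in Section~\ref{sec-prelim}, we
state the termination criterion in Section~\ref{sec-sbt}.
Section~\ref{sec-solve} gives the decision procedure for size
constraints. We explain its use on first-order systems in
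Section~\ref{sec-fo} and prove the main theorem in
Section~\ref{sec-ho}. Section~\ref{sec-limits} contains the negative
results. The correctness of the criterion and one of the reductions are
proved in the Appendices.

\section{Preliminaries}
\label{sec-prelim}

{\bf Terms.} We consider simply-typed $\lambda$-terms over finitely
many base types and typed function symbols, with infinitely many
variables of each type. Every type has the form $\vec T\A\fB$ for some
base type $\fB$, called its {\em target}. An occurrence of a base type
is {\em negative} if the path leading to it enters the left argument of
an odd number of arrows, and {\em positive} otherwise.

\smallskip

{\bf Rewrite systems.} We fix a set $\cC$ of {\em matched} symbols. A
{\em pattern} is a variable, or a term $\fc\vec l$ of base type where
$\fc\in\cC$ and $\vec l$ are patterns. A {\em rule} is a pair
$\ff\vec l\to r$ of terms of the same base type, where $\vec l$ are
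patterns containing all the free variables of $r$. A {\em system} is a
finite set $\cR$ of rules. It {\em terminates} if the relation
${\to}={\to_\beta\cup\to_\cR}$ does. It is a {\em constructor system} if
no left-hand side is headed by a matched symbol. We do not require this
in general, and rules need not be left-linear or confluent.

Matched symbols are assumed to be {\em strictly positive}: there is a
quasi-ordering on base types such that, for each $\fc:\vec T\A\fB$ in
$\cC$ and each $T_i=\vec U\A\mf{C}$, we have $\mf{C}\le\fB$, and the
base types occurring in $\vec U$ are strictly smaller than $\fB$. This
allows lists, trees and Brouwer's ordinals.

\smallskip

{\bf Well-quasi-orders.} A quasi-order is a {\em wqo} if every infinite
sequence has an infinite non-decreasing subsequence. Well-orders are
wqos, and so are subsets, monotonic images and finite products of wqos.
A subset of a partially ordered wqo has finitely many minimal elements,
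and each of its elements is above one of them. By Higman's lemma
\cite{higman}, the finite subsets of a wqo form a wqo, where $X\le Y$
if every element of $X$ is below some element of $Y$.

A subset is {\em directed} if it is non-empty and any two of its
elements have an upper bound in it. Every wqo is a finite union of
directed subsets. Indeed, inclusion is well-founded on its
downward-closed subsets, and if $x,y$ have no upper bound in such a
subset $X\ni x,y$, then $X$ is the union of the two smaller ones
$\{z\in X\mid x\not\le z\}$ and $\{z\in X\mid y\not\le z\}$.

\section{Sized-types based termination}
\label{sec-sbt}

We use the criterion of \cite[Section 4]{br} with three known
refinements. The notion of size can be chosen by the user
\cite{blanqui18}. Every base type in the type of a function can be
annotated, the negative ones by distinct variables \cite{adl}. Calls are
compared by the size-change principle \cite{ljb}, as in \cite{lr}.

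\smallskip

{\bf Size algebra.} The set $\cA$ of {\em size expressions} is given by:
\[a,b::=\alpha\mid0\mid1\mid a+b\mid\max(a,b)\mid\min(a,b)
\mid\infty\cdot a\]
Expressions are evaluated in $\Ni=\bN\cup\{\infty\}$, with
$\infty\cdot0=0$ and $\infty\cdot x=\infty$ for $x>0$. All operations
are monotonic. We write $\infty$ for $\infty\cdot1$, and $na$ for the
sum of $n$ copies of $a$. An expression is {\em finite} if it does not
use the last operation.

Let $a\les b$ if the value of $a$ is at most that of $b$ under every
valuation in $\Ni$. This relation is decidable, since $\Ni$ and its
operations can be defined in Presburger arithmetic.

Each $\fc:T_1\A\ldots\A T_n\A\fB$ in $\cC$ comes with a finite
expression $\fc^\cA(\alpha_1,\ldots,\alpha_n)$, its {\em size
function}. By default, size is height: $\fc^\cA$ is $1$ plus the
maximum of the $\alpha_i$ such that the target of $T_i$ is equivalent
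to $\fB$, or $0$ if there is none.

\smallskip

{\bf Annotated types.} An annotated type is a type in which every
occurrence of a base type carries an expression. Each symbol
$\ff:\vec T\A\fB$ gets an annotated type $\tau_\ff(\vec\alpha)$ as
follows.

\begin{itemize}
\item If $\ff\in\cC$, the target of $T_i$ carries $\alpha_i$, the result
$\fB$ carries $\ff^\cA(\vec\alpha)$, and all other occurrences carry
$\infty$.
\item If $\ff\notin\cC$, the negative occurrences carry pairwise
distinct variables $\vec\alpha$, and each positive occurrence $p$
carries an expression $\ff_p(\vec\alpha)$. The one on the result $\fB$
is also written $\ff^\cA$.
\end{itemize}

\noindent
The family of all the expressions $\ff_p$ is called an {\em
annotation}. This is what we want to infer. Annotations are ordered
componentwise by $\les$.

\begin{figure}
\centering
\caption{Typing and subtyping\label{fig-typ}}
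\vspace*{3mm}
$\dfrac{\vec b\in\cA}{\Gamma\vdash\fg:\tau_\fg(\vec b)}$\qquad
$\dfrac{(x,T)\in\Gamma}{\Gamma\vdash x:T}$\qquad
$\dfrac{\Gamma,x:T\vdash u:U\quad T\mbox{ annotates the type of }x}
{\Gamma\vdash\lambda xu:T\A U}$\\[3mm]
$\dfrac{\Gamma\vdash u:T\A U\quad\Gamma\vdash v:T}{\Gamma\vdash uv:U}$
\qquad
$\dfrac{\Gamma\vdash u:T\quad T\le U}{\Gamma\vdash u:U}$\\[3mm]
$\dfrac{a\les b}{\fB^a\le\fB^b}$\qquad
$\dfrac{T'\le T\quad U\le U'}{T\A U\le T'\A U'}$
\end{figure}

We also use term variables as size variables, and define the size of a
pattern by $\sigma(x)=x$ and
$\sigma(\fc\vec l)=\fc^\cA(\sigma(\vec l))$. To a rule
$\ff\vec l\to r$ with $\ff:\vec T\A\fB$, we associate a sequence
$\vec a$ and an environment $\Gamma$:

\begin{itemize}
\item $a_j=\sigma(l_i)$ if $T_i$ is a base type that carries $\alpha_j$,
and $a_j=\alpha_j$ otherwise.
\item If the leftmost occurrence of $x$ is an argument $l_i$ of arrow
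type, then $\Gamma(x)$ is the $i$-th argument type of
$\tau_\ff(\vec a)$. For any other variable $x$ of $\vec l$, $\Gamma(x)$
is the type of $x$ with $x$ on its target and $\infty$ elsewhere.
\end{itemize}

\noindent
A {\em size typing} of $\cR$ consists of an annotation and, for each
rule, a derivation of $\Gamma\vdash r:\fB^{\ff^\cA(\vec a)}$ in the
system of Figure~\ref{fig-typ}.

\smallskip

{\bf Termination criterion.} Each symbol $\ff$ comes with a finite set
of finite expressions in $\vec\alpha$, its {\em norms}. By default, the
norms are the variables $\vec\alpha$.

In a size typing, each occurrence of a symbol $\fg$ in the right-hand
side of a rule $\ff\vec l\to r$ is given a type $\tau_\fg(\vec b)$. We
say that it is a {\em call} from $\ff$ to $\fg$ with sizes $\vec b$.
Given norms $\zeta$ of $\ff$ and $\xi$ of $\fg$, this call has an {\em
arc} from $\zeta$ to $\xi$ if $\xi(\vec b)\les\zeta(\vec a)$. The arc is
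{\em strict} if $\xi(\vec b)+1\les\zeta(\vec a)$.

\begin{definition}
A size typing is {\em decreasing} if, for every infinite sequence of
calls $C_i$ from $\ff_i$ to $\ff_{i+1}$, there are norms $\zeta_i$ of
$\ff_i$ such that, for all large $i$, $C_i$ has an arc from $\zeta_i$
to $\zeta_{i+1}$, and infinitely many of these arcs are strict. A system
{\em SB-terminates} if it has a decreasing size typing.
\end{definition}

Once the arcs are known, decreasingness is decidable \cite{ljb}. It is
preserved by adding arcs or making them strict. It holds in particular
when calls decrease for a precedence combined with a lexicographic or
multiset comparison of norms.

\begin{theorem}
\label{thm-sound}
Every SB-terminating system terminates.
\end{theorem}

The proof is a reducibility argument of a known kind and is given in
Appendix~\ref{app-sound}. Size functions and norms are part of the input
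of the problems below. With the default choices, the input is just the
rewrite system.

\section{Solving size constraints}
\label{sec-solve}

Let us extend size expressions with {\em unknowns}, that is, new
function symbols $X,Y,\ldots$ of fixed arities. A {\em constraint} is an
inequality $t\le u$ between extended expressions. Unknowns may be nested
and may occur on both sides. An {\em assignment} $\theta$ maps each
unknown of arity $k$ to an expression of $\cA$ in
$\alpha_1,\ldots,\alpha_k$. It is a {\em solution} of $t\le u$ if
$t\theta\les u\theta$.

Let $\cK_k$ be the set of functions from $\Ni^k$ to $\Ni$ defined by an
expression of $\cA$, with the pointwise ordering. We identify
assignments that define the same functions.

\smallskip

{\bf Normal forms.} For $c=(c_0,\ldots,c_k)\in\Ni^{k+1}$, let
$\ell_c(\vec x)=c_0+\sum_ic_ix_i$, where $0\cdot\infty=0$. Let $\cU$ be
the set of non-empty upward-closed subsets of $\Ni^{k+1}$, ordered by
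{\em reverse} inclusion. For $U\in\cU$, let
\[m_U(\vec x)=\min\{\ell_c(\vec x)\mid c\in U\}.\]
The map $U\mapsto m_U$ is monotonic. Since only the finitely many
minimal elements of $U$ matter, $m_U\in\cK_k$.

Conversely, every function of $\cK_k$ has a {\em normal form}
$\max(m_{U_1},\ldots,m_{U_n})$ with $n\ge1$. Indeed, the operations $+$
and $x\mapsto\infty\cdot x$ distribute over $\min$ and $\max$, because
they are monotonic and $\Ni$ is totally ordered. The functions $\ell_c$
are closed under these two operations. Finally, $\min$ distributes over
$\max$.

\begin{lemma}
\label{lem-wqo}
$\cU$ and $\cK_k$ are wqos.
\end{lemma}

\begin{proof}
Call {\em box} a product of $k+1$ initial segments of $\Ni$. Initial
segments are well-ordered by inclusion, so boxes form a wqo. The
complement of $U\in\cU$ is
\[\bigcap_{c\ \mathrm{minimal\ in}\ U}~\bigcup_{0\le j\le k}
\{d\mid d_j<c_j\},\]
which is a finite union of boxes. By Higman's lemma, these complements
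form a wqo for inclusion. Hence $\cU$ is a wqo. A second application of
Higman's lemma, to normal forms, gives the result for $\cK_k$.\qed
\end{proof}

For subsets of $\bN^k$, the first assertion is Maclagan's theorem on
monomial ideals \cite{maclagan}. The next lemma is the reason for having
multiplication by $\infty$.

\begin{lemma}
\label{lem-sup}
The pointwise least upper bound of any non-empty subset of $\cK_k$
belongs to $\cK_k$.
\end{lemma}

\begin{proof}
By taking normal forms, it is enough to consider $\sup_{U\in D}m_U$ for
a non-empty $D\subseteq\cU$. By Lemma~\ref{lem-wqo}, $D$ is a finite
union of directed sets. Since $\cK_k$ is closed under $\max$, we may
assume that $D$ is directed. Let $V=\bigcap D$. This set is
upward-closed and contains $(\infty,\ldots,\infty)$, so $V\in\cU$. We
prove that $\sup_{U\in D}m_U=m_V$.

Fix $\vec x$ and let $s=\sup_{U\in D}m_U(\vec x)$. Clearly,
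$s\le m_V(\vec x)$. For the converse, we may assume that $s$ is finite.
Consider the finite set
\[E=\{c\in\{0,\ldots,s,\infty\}^{k+1}\mid\ell_c(\vec x)\le s\}.\]
Every $U\in D$ contains some $c$ with $\ell_c(\vec x)\le s$. If $c_i>s$,
then $i\ge1$ and $x_i=0$. Raising all such coefficients to $\infty$ thus
gives an element of $U\cap E$. If each $c\in E$ were missing from some
$U_c\in D$, then, by directedness, some $U\in D$ would be included in
all the $U_c$, and would not meet $E$. Hence $V$ meets $E$, and
$m_V(\vec x)\le s$.\qed
\end{proof}

{\bf Truncations.} For $n\ge1$, let $\pi_n(x)=\min(x,n)$. The equation
\[\pi_n(F(x_1,\ldots,x_k))=\pi_n(F(\pi_n(x_1),\ldots,\pi_n(x_k)))\]
holds for each operation $F$ of $\cA$, hence for each $F\in\cK_k$. So
$\pi_n\circ F$ is determined by its restriction to $\{0,\ldots,n\}^k$,
which we call the {\em $n$-table} of $F$. The $n$-table of a composition
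can be computed from those of its components. The finite set of all
$n$-tables of $\cK_k$ can therefore be computed, by closing the tables
of $0$, $1$ and the projections under the four operations.

An assignment $\theta$ is an {\em $n$-solution} of $t\le u$ if
$\min(t\theta,n)\les\min(u\theta,n)$. This can be checked on the
$n$-tables of $\theta$ alone. Hence, it is decidable whether a finite
set of constraints has an $n$-solution. Note that an $n'$-solution is an
$n$-solution for every $n\le n'$, and that $\theta$ is a solution iff it
is an $n$-solution for all $n$.

\begin{theorem}
\label{thm-solve}
A finite set $S$ of constraints has a solution iff it has an
$n$-solution for every $n$. It is decidable whether $S$ has a solution,
and one can be computed if so.
\end{theorem}

\begin{proof}
Assume that $\theta_n$ is an $n$-solution for every $n$. By
Lemma~\ref{lem-wqo}, the assignments to the unknowns of $S$ form a wqo.
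So there are $n_1<n_2<\ldots$ such that
$\theta_{n_1}\le\theta_{n_2}\le\ldots$ By Lemma~\ref{lem-sup}, the least
upper bound of this sequence is an assignment $\theta$. Fix $n$. Since
$n$-tables are finite, $\theta$ has the same $n$-tables as
$\theta_{n_i}$ for all large $i$. By taking such an $i$ with $n_i\ge n$,
we see that $\theta$ is an $n$-solution. Hence $\theta$ is a solution.
The converse is immediate.

For the decision procedure, we interleave two searches. The first one
enumerates assignments and tests whether they are solutions, which is
possible because $\les$ is decidable. The second one looks for an $n$
such that $S$ has no $n$-solution. Exactly one of them succeeds.\qed
\end{proof}

Deciding a problem by two searches, one of them in finite algebras, is
an idea of McKinsey \cite{mckinsey}. The compactness of $\Ni$ was used
by Leung for distance automata \cite{leung}. What is specific here is
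that limits of expressions are again expressions.

A constraint is {\em flat} if its right-hand side is $e$ or $X(\vec e)$,
where $e$ and $\vec e$ contain no unknown. In the first case, it is also
called a {\em bound}.

\begin{theorem}
\label{thm-least}
A solvable finite set $S$ of flat constraints has a least solution.
Given $S$ and a bound, it is decidable whether the least solution
satisfies this bound.
\end{theorem}

\begin{proof}
The function $t\theta$ is monotonic in $\theta$. Let $\theta''$ be the
pointwise minimum of two solutions $\theta$ and $\theta'$. For each
$t\le u$ in $S$, we have
$t\theta''\les\min(t\theta,t\theta')\les\min(u\theta,u\theta')$. By
flatness, the last function is $u\theta''$. Hence solutions are closed
under $\min$. By Lemma~\ref{lem-wqo}, there is a minimal solution, which
must be the least one. By monotonicity, it satisfies a bound $t\le e$
iff $S\cup\{t\le e\}$ has a solution. This is decidable by
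Theorem~\ref{thm-solve}.\qed
\end{proof}

\section{First-order case}
\label{sec-fo}

Assume that all symbols take arguments of base type and that rules
contain no abstraction. An annotation then consists of one expression
$\ff^\cA$ for each $\ff\notin\cC$, and $\sigma$ extends to right-hand
sides by $\sigma(\ff\vec t)=\ff^\cA(\sigma(\vec t))$. By induction on
$t$, we have $\Gamma\vdash t:\fB^a$ iff $\sigma(t)\les a$. Hence, an
annotation belongs to a size typing iff
\[\sigma(r)\les\sigma(l)\quad\mbox{for every rule }l\to r,\]
that is, iff it is a {\em quasi-model} of $\cR$ on $\Ni$ \cite{zantema}.
Moreover, the smallest possible sizes for a call $\fg\vec m$ are
$\sigma(\vec m)$.

If the $\ff^\cA$ with $\ff\notin\cC$ are regarded as unknowns, the
conditions above are flat constraints, and the existence of each arc is
a bound. Theorem~\ref{thm-least} thus computes the arcs given by the
least quasi-model. For example, consider:
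\[\begin{array}{r@{~\to~}l}
\mf{rev}\,\mf{nil}\,k & k\\
\mf{rev}\,(\mf{cons}\,x\,l)\,k & \mf{rev}\,l\,(\mf{cons}\,x\,k)\\
\mf{shuffle}\,\mf{nil} & \mf{nil}\\
\mf{shuffle}\,(\mf{cons}\,x\,l) &
\mf{cons}\,x\,(\mf{shuffle}\,(\mf{rev}\,l\,\mf{nil}))
\end{array}\]
The constraints on $X=\mf{rev}^\cA$ are $k\le X(0,k)$ and
$X(l,k+1)\le X(l+1,k)$. Their least solution is $\alpha_1+\alpha_2$. It
satisfies the bound $X(l,0)+1\le l+1$, so the recursive call of
$\mf{shuffle}$ has a strict arc.

A straightforward induction on $a\in\cA$ shows that
\begin{equation}
\label{eq-lin}
a(nx_1,\ldots,nx_k)\le n\,a(x_1,\ldots,x_k)\quad\mbox{for }1\le n<\infty.
\end{equation}
Therefore, any annotation of the usual multiplication on unary numbers
is infinite at $(1,1)$. The least one is
$\min(\infty\cdot\alpha_1,\infty\cdot\alpha_2)$.

Matching on defined symbols is handled by putting them in $\cC$. For
instance, the rules for addition together with $+(+xy)z\to+x(+yz)$
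SB-terminate with the size function $2\alpha_1+\alpha_2+1$ of \cite{br}.

\section{Higher-order case}
\label{sec-ho}

In general, the sizes of a call cannot be read off its arguments, since
they may be missing. We therefore introduce unknowns for these sizes
too, as in \cite{adl}.

\smallskip

{\bf Constraint generation.} Regard each $\ff_p$ with $\ff\notin\cC$ as
an unknown. Let $\ff\vec l\to r$ be a rule of type $\fB$, and let
$\vec\gamma$ be the size variables of its $\vec a$ and $\Gamma$. We
assign a type $T_u$ to each occurrence $u$ of a subterm of $r$:

\begin{itemize}
\item $T_x=\Gamma(x)$ if $x$ is free in $r$.
\item $T_\fg=\tau_\fg(X_1(\vec\gamma),\ldots,X_k(\vec\gamma))$, with new
unknowns for each occurrence of $\fg$.
\item $T_{\lambda xu}=T_x\A T_u$. Here $T_x$ is the type of $x$ in which
each occurrence of a base type carries $Y(\vec\gamma)$ for a new unknown
$Y$. It is used for all occurrences of $x$ in $u$.
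\item $T_{uv}=U$ if $T_u=T\A U$. In this case, we require $T_v\le T$.
\end{itemize}

\noindent
We also require $T_r\le\fB^{\ff^\cA(\vec a)}$. The subtyping rules
decompose each requirement into finitely many constraints. Let $S(\cR)$
be the set of all the constraints so obtained.

\begin{lemma}
\label{lem-gen}
The constraints of $S(\cR)$ are flat, and are solvable if $\cR$ is a
constructor system. The solutions of $S(\cR)$ and the size typings of
$\cR$ give the same annotations with the same sizes of calls, provided
that, in derivations, the size variables not in $\vec\gamma$ are
replaced by $0$.
\end{lemma}

\begin{proof}
By induction on $u$, each negative occurrence in $T_u$ carries either
$\infty$ or some $X(\vec e)$ with no unknown in $\vec e$. For a free
variable, this holds because $\vec a$ contains no unknown. The
right-hand side of a constraint coming from $T_v\le T$ is carried by a
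negative occurrence in $T_v$, or by a positive occurrence in $T$, which
is negative in $T_u$. The remaining right-hand sides are the
$\ff^\cA(\vec a)$. So all constraints are flat. In a constructor system,
these $\ff^\cA$ are unknowns, and mapping every unknown to $\infty$ is a
solution.

A solution $\theta$ gives derivations of the types $T_u\theta$, with
subtyping used on arguments and at the root. Conversely, take a size
typing. Replacing the additional variables by $0$ preserves derivations
and arcs, since $\les$ is stable by substitution. Define $\theta$ by
reading off the annotation, the sizes of the calls and the types of the
bound variables. We show by induction on the derivation that
$T_u\theta$ is a subtype of every type derived in it for $u$, and that
the requirements inside $u$ hold. For an application $uv$ with premises
$u:T'\A U'$ and $v:T'$, let $T_u=T\A U$. The induction hypothesis gives
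$T_v\theta\le T'\le T\theta$ and $U\theta\le U'$, and subtyping is
transitive. The other cases are immediate. The last requirement follows
from the conclusion of the derivation.\qed
\end{proof}

\begin{theorem}
\label{thm-main}
It is decidable whether a system SB-terminates, and a decreasing size
typing can be computed if it does. Every system that has a size typing,
in particular every constructor system, has a least annotation among
those of its size typings. The system SB-terminates iff it does with
this {\em principal} annotation.
\end{theorem}

\begin{proof}
We first decide whether $S(\cR)$ is solvable, by
Theorem~\ref{thm-solve}. If it is not, there is no size typing.
Otherwise, it has a least solution $\theta_0$, by Lemma~\ref{lem-gen}
and Theorem~\ref{thm-least}. The corresponding size typing has the least
annotation and the least sizes of calls. Since norms are monotonic, it
has every arc and every strict arc of any other size typing. So $\cR$
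SB-terminates iff this size typing is decreasing.

For a call with sizes $\vec X(\vec\gamma)$, the existence of an arc, or
of a strict arc, from $\zeta$ to $\xi$ is the bound
$\xi(\vec X(\vec\gamma))+\delta\le\zeta(\vec a)$ with $\delta=0$ or $1$.
There are finitely many such bounds. By Theorem~\ref{thm-least}, we can
compute the set $S'$ of those that $\theta_0$ satisfies, and then decide
decreasingness. If it holds, any solution of $S(\cR)\cup S'$ gives a
decreasing size typing, and Theorem~\ref{thm-solve} computes one.\qed
\end{proof}

{\bf Example:} take $\mf{twice}\,f\,x\to f(fx)$, $\fg\,\fz\to\fz$ and
$\fg(\fs x)\to\mf{twice}\,\fg\,x$. The principal annotation is
$\fg:\fN^\alpha\A\fN^0$ and
$\mf{twice}:(\fN^{\max(\alpha,\beta)}\A\fN^\alpha)\A\fN^\beta\A\fN^\alpha$.
The unapplied occurrence of $\fg$ is a call of size $x$, so the system
SB-terminates.

\section{Limits of size inference}
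\label{sec-limits}

The systems in this section are first-order constructor systems. Unless
stated otherwise, they have the default size functions and norms, and
their only type is $\fN$, with constructors $\fz$ and $\fs$. We write
$\num n$ for $\fs^n\fz$.

\smallskip

{\bf Counter machines.} A machine $M$ has finitely many states,
including $q_0$ and $q_f$, and $k$ counters. A transition from $q$ to
$q'$ increments a counter, decrements a non-zero counter, or checks that
a counter is zero. Let $I_q\subseteq\bN^k$ be the set of counter values
with which $q$ is reachable from $(q_0,\vec0)$. We say that $M$ is {\em
reaching} if $\vec0\in I_{q_f}$. It is {\em confined} if it is not
reaching and every $I_q$ is finite. It is {\em gainy} if it can
increment any counter in any state without changing state. We use two
known facts.

\begin{itemize}
\item[(M1)] No decidable set of machines contains all the confined ones
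and no reaching one. Indeed, deterministic counter machines simulate
Turing machines \cite{minsky}, and halting with output $0$ is
recursively inseparable from halting with output $1$.
\item[(M2)] Whether a gainy machine is reaching is not primitive
recursive. After reversing the transitions, this is the reachability
problem of lossy counter machines \cite{schnoebelen}.
\end{itemize}

The system $\cR_M$ has a symbol $q$ of arity $k+2$ for each state $q$.
Its arguments are a clock $w$, the counters $\vec x$, and a budget $r$
from which increments are taken, a device familiar from lossy machines
\cite{mayr,schnoebelen}. Let $\vec x[t]_i$ be $\vec x$ with $x_i$
replaced by $t$. Each transition from $q$ to $q'$ on counter $i$ gives
one of the first three rules:
\[\begin{array}{r@{~\to~}l@{\qquad}l}
q\,(\fs w)\,\vec x\,(\fs r) & q'\,w\,\vec x[\fs x_i]_i\,r
& \mbox{(increment)}\\
q\,(\fs w)\,\vec x[\fs x_i]_i\,r & q'\,w\,\vec x\,(\fs r)
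& \mbox{(decrement)}\\
q\,(\fs w)\,\vec x[\fz]_i\,r & q'\,w\,\vec x[\fz]_i\,r
& \mbox{(zero test)}\\
q_f\,(\fs w)\,\vec\fz\,r & q_0\,w\,\vec\fz\,(\fs r)\\
q_0\,\fz\,\vec\fz\,r & r
\end{array}\]
The system $\cR_M^\fh$ has the additional rule
$\fh\,w\,(\fs r)\to\fh\,w\,(q_0\,w\,\vec\fz\,r)$. Finally, let
$|\vec x|=\sum_ix_i$ and
\[F_q(w,\vec x,r)=\begin{cases}
r+|\vec x| & \mbox{if }\vec x\in I_q,\\
r+|\vec x|+1 & \mbox{otherwise.}\end{cases}\]

\begin{lemma}
\label{lem-machine}
\begin{enumerate}
\item If $M$ is reaching, there are $m,n\ge1$ such that
$q_0\,\num{jm}\,\vec\fz\,\num n\to^*\num{n+j}$ for all $j$, and
$\cR_M^\fh$ does not terminate.
\item If $M$ is not reaching, then the functions $F_q+W$ satisfy
$\sigma(r')\le\sigma(l)$ for every rule $l\to r'$ of $\cR_M$ and every
$W\in\bN$. Moreover, $\cR_M^\fh$ SB-terminates over any extension of
$\cA$ in which the $F_q$ are definable.
\item If $M$ is confined and $W$ is large enough, then each $F_q+W$ is
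defined by a finite expression of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take a run from $(q_0,\vec0)$ to $(q_f,\vec0)$. Let $m-1$ be its
length, and let $n\ge1$ bound the sum of the counters along it.
Simulating this run and applying the fourth rule takes $m$ from the
clock and adds $1$ to the budget. This can be repeated $j$ times. With
$j=1$, we see that $\fh\,\num m\,\num{n+1}$ rewrites to itself.

2. The first three rules preserve $r+|\vec x|$ and lead from reachable
configurations to reachable ones. Both sides of the fourth rule have
value $r+1+W$, since $\vec0\notin I_{q_f}$. The fifth rule holds since
$F_{q_0}(w,\vec0,r)=r$. Now take $W=0$ and $\fh^\cA=0$. By the same
equation, the call from $\fh$ to $\fh$ has a strict arc on its second
argument. Calls between states have a strict arc on the clock, and no
state calls $\fh$.

3. We have $2\max(x,p)-p=x+d$, where $d$ is the distance between $x$ and
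$p$. Hence, if $W\ge|\vec p|$ for all $q$ and $\vec p\in I_q$, then
$F_q+W$ is equal to
\[r+\min\Big(W+|\vec x|+1,~
\min_{\vec p\in I_q}\big((W-|\vec p|)+2\sum_i\max(x_i,p_i)\big)\Big).\]
Here and below, a minimum over the empty set is omitted.\qed
\end{proof}

\begin{theorem}
\label{thm-hard}
\begin{enumerate}
\item SB-termination is not primitive recursive.
\item No algorithm computes the principal annotation of a constructor
system.
\item SB-termination is undecidable if only finite expressions and the
constant $\infty$ may be used in size typings.
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $M$ is gainy, then $I_q$ is upward-closed in $\bN^k$. Let $J_q$ be
the finite set of its minimal elements. Then
\[F_q=r+\min\Big(|\vec x|+1,~
\min_{\vec p\in J_q}\sum_i\max(x_i,p_i)\Big).\]
By Lemma~\ref{lem-machine} and Theorem~\ref{thm-sound}, $\cR_M^\fh$
SB-terminates iff $M$ is not reaching. We conclude by (M2).

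2. Consider the principal annotation of $\cR_M$. If $M$ is confined,
then $q_0^\cA(\infty,\vec0,1)\le1+W$ for some $W\in\bN$. If $M$ is
reaching, then
$q_0^\cA(\infty,\vec0,n)\ge q_0^\cA(jm,\vec0,n)\ge n+j$ for all $j$,
because values in a quasi-model do not increase along reductions. By
(\ref{eq-lin}), $q_0^\cA(\infty,\vec0,1)=\infty$. Computing this value
would contradict (M1).

3. Add to $\cR_M$ a larger base type with a constructor $\mf{box}$,
which takes an argument of type $\fN$ and has size $0$, and the rules
\[\fg\,(\fs u)\,(\mf{box}\,w)\,r\to q_0\,w\,\vec\fz\,r\qquad\quad
\fh\,(\fs\fz)\,b\to\fh\,(\fg\,\fz\,b\,\fz)\,b.\]
If $M$ is confined, then $q^\cA=F_q+W$,
$\fg^\cA=W\alpha_1+\alpha_3$ and $\fh^\cA=0$ give a decreasing size
typing. If $M$ is reaching, then every quasi-model satisfies
$\fg^\cA(1,0,n)\ge n+j$ for all $j$. So $\fg^\cA$ is not finite and must
be the constant $\infty$. The call from $\fh$ to $\fh$ then has no strict
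arc. We conclude by (M1).\qed
\end{proof}

Checking a given first-order annotation is primitive recursive. So, by
item~1, no primitive recursive function of the system bounds the length
of the annotations needed. Item 2 has an analogue for lossy systems,
whose reachability sets have finite descriptions and decidable
membership, but cannot be computed \cite{aj,mayr}.

The undecidable criterion of item 3 is contained in the decidable one of
Theorem~\ref{thm-main}. One may hope to treat richer criteria in the
same way, by enlarging them further. This is impossible for the
following ones.

\begin{theorem}
\label{thm-ext}
No decidable set of terminating systems contains all the first-order
constructor systems that SB-terminate when:
\begin{enumerate}
\item $\cA$ is extended with the predecessor $x\mapsto\max(x-1,0)$; or
\item $\cA$ is extended with $x\mapsto\lfloor x/2\rfloor$; or
\item the norms may be chosen freely among the finite expressions; or
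\item $\cA$ is extended with multiplication.
\end{enumerate}
In the last case, no recursively enumerable set of terminating systems
does.
\end{theorem}

\begin{proof}
For items 1 and 2, by Lemma~\ref{lem-machine} and (M1), it is enough to
define the $F_q$ of a confined machine. For item 1, apply the
predecessor $W$ times to $F_q+W$. For item 2, take $2^d>p$. The
expression $e_p(x)=\infty\cdot\lfloor(x+(2^d-p-1))/2^d\rfloor$ has value
$0$ if $x\le p$, and $\infty$ otherwise. Hence
\[F_q=r+\min\Big(|\vec x|+1,~
\min_{\vec p\in I_q}\big(|\vec p|+\sum_ie_{p_i}(x_i)\big)\Big).\]

For item 3, give each state of $\cR_M$ a further argument $v$, which the
first four rules leave unchanged. Replace the fifth rule by
$q_0\,v\,\fz\,\vec\fz\,(\fs r)\to q_0\,v\,v\,\vec\fz\,r$. If $M$ is
reaching, then $q_0\,\num m\,\num m\,\vec\fz\,\num n$ rewrites to
itself. If $M$ is confined, take $q^\cA=0$ and the norms $F_q+W$ and
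$w$. Every call between states has an arc on the first norm, and this
arc is strict for the new rule. The other calls between states have a
strict arc on $w$. So the system SB-terminates, and (M1) applies.

Item 4 is proved in Appendix~\ref{app-mult}.\qed
\end{proof}

{\bf Conclusion.} Size annotations built from $0$, $1$, $+$, $\max$ and
$\min$ need not be supplied by the user: whenever such annotations prove
termination by the criterion of Section~\ref{sec-sbt}, the procedure of
Theorem~\ref{thm-main} finds a proof, and it always stops. We know no
upper bound on its complexity. Theorem~\ref{thm-solve} does not depend
on a type system, so it applies to any analysis that produces finitely
many constraints of the same form. It remains to study polymorphic and
dependent types, the higher-order size algebra of \cite{br}, and
fragments of $\cA$ for which inference is efficient.

\appendix

\section{Proof of Theorem \ref{thm-sound}}
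\label{app-sound}

Since matched symbols may take functions as arguments, sizes are
ordinals. We evaluate expressions on the ordinals extended with a
greatest element $\infty$. The symbol $+$ denotes the natural sum, which
adds the coefficients of Cantor normal forms. All operations remain
monotonic, and finite expressions map ordinals to ordinals.

\begin{lemma}
\label{lem-ord}
If $a\les b$, then $a\nu\le b\nu$ for every valuation $\nu$ in the
extended ordinals.
\end{lemma}

\begin{proof}
There are exponents $0=\gamma_0<\ldots<\gamma_m$ such that the value of
each subexpression of $a$ or $b$ is either $\infty$ or of the form
$\omega^{\gamma_m}n_m+\ldots+\omega^{\gamma_0}n_0$. Take $K\ge2$ greater
than all these $n_j$. Send such an ordinal to $\sum_jn_jK^j$, and
$\infty$ to $\infty$. On the values considered, this map $\varphi$ is
strictly increasing, fixes $0$ and $1$, and preserves sums. By
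induction, $\varphi(e\nu)$ is the value of $e$ under $\varphi\circ\nu$
for each subexpression $e$. So $\varphi(a\nu)\le\varphi(b\nu)$, and
$a\nu\le b\nu$.\qed
\end{proof}

{\bf Interpretation of types.} As in \cite{blanqui05}, matched symbols
are treated as constructors even when they are defined. Let $\I{T\A U}$
be the set of terms $t:T\A U$ such that $tu\in\I U$ for all $u\in\I T$.
Base types are interpreted by induction on their quasi-ordering. For an
equivalence class, we take the least family of sets such that a term
$t:\fB$ belongs to $\I\fB$ whenever:

\begin{itemize}
\item $t$ terminates, and
\item $\vec t\in\I{\vec T}$ for every $\fc:\vec T\A\fB$ in $\cC$ and
every reduction $t\to^*\fc\vec t$.
\end{itemize}

\noindent
This definition is monotonic by strict positivity. The {\em size} of a
term is given by
\[\begin{array}{l@{\qquad}l}
o(t)=\sup\{\fc^\cA(o(\vec t))\mid\fc\in\cC,~t\to^*\fc\vec t\}
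& \mbox{for }t\in\I\fB,\\[1mm]
o(t)=\sup\{o(t\vec u)\mid\vec u\in\I{\vec U}\}
& \mbox{for }t\in\I{\vec U\A\fB}\mbox{ of arrow type.}
\end{array}\]
This recursion is well-founded: in the first line, each $t_i\vec u$
either has a smaller base type than $t$ or enters the family at an
earlier stage.

Let $\I{\fB^\ka}=\{t\in\I\fB\mid o(t)\le\ka\}$. Together with the clause
for arrows, this interprets each annotated type $T$ under each valuation
$\nu$ by a set $\I{T\nu}$. By Lemma~\ref{lem-ord}, subtyping implies
inclusion. Fix an ordinal $\kh$ above all sizes, so that
$\I{\fB^\kh}=\I{\fB^\infty}=\I\fB$.

By definition, $\I{\fB^\ka}$ consists of terminating terms, is closed
under reduction, and has the following property.

\begin{itemize}
\item[$(*)$] Let $t:\fB$ have all its one-step reducts in
$\I{\fB^\ka}$. If $t=\fc\vec t$ with $\fc:\vec T\A\fB$ in $\cC$, assume
also that $\vec t\in\I{\vec T}$ and $\fc^\cA(o(\vec t))\le\ka$. Then
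$t\in\I{\fB^\ka}$.
\end{itemize}

\noindent
So these sets are reducibility candidates, the neutral terms being those
of the form $x\vec t$ or $(\lambda xu)v\vec t$. By Girard's argument
\cite[Chapter 6]{glt}, every $\I{T\nu}$ is then a candidate: it contains
the variables, consists of terminating terms and is closed under
reduction. Moreover, $\lambda xu\in\I{(T\A U)\nu}$ as soon as
$u[x:=v]\in\I{U\nu}$ for all $v\in\I{T\nu}$. An induction on derivations
now gives:

\begin{itemize}
\item[$(**)$] Take a derivation of $\Gamma\vdash r:T$ in which
$\fg\in\I{\tau_\fg(\vec b\nu)}$ for each use of the rule for symbols. If
$x\rho\in\I{\Gamma(x)\nu}$ for all $x$ in $\Gamma$, then
$r\rho\in\I{T\nu}$.
\end{itemize}

Finally, let $l$ be a pattern with $l\rho\in\I\fB$. By induction on $l$,
the instance $x\rho$ of each variable of $l$ belongs to the
interpretation of its type, and $\sigma(l)\nu\le o(l\rho)$ when
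$x\nu=o(x\rho)$ for all these variables.

\smallskip

{\bf Computability of symbols.} Fix a decreasing size typing. For tuples
of ordinals, let $(\ff,\vec\ka)\succ(\fg,\vec\kb)$ if some call from
$\ff$ to $\fg$ is such that $\xi(\vec\kb)\le\zeta(\vec\ka)$ for each of
its arcs from $\zeta$ to $\xi$, with a strict inequality for strict
arcs. This relation is well-founded, since an infinite chain would give
an infinite decreasing sequence of ordinals.

We prove that $\ff\in\I{\tau_\ff(\vec\ka)}$ by induction on $\succ$. Let
$\vec t$ belong to the interpretations of the argument types of
$\tau_\ff(\vec\ka)$. We show that
$\ff\vec t\in\I{\fB^{\ff^\cA(\vec\ka)}}$ by a second induction, on the
reductions of $\vec t$, using $(*)$. If $\ff\in\cC$, the additional
assumption of $(*)$ holds, because $t_i\in\I{T_i}$ and
$o(t_i)\le\ka_i$. A reduction inside $\vec t$ is handled by the second
induction.

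There remains a step $\ff\vec t=\ff\vec l\rho\to r\rho$. Let $\vec a$
and $\Gamma$ be associated to this rule. Put $x\nu=o(x\rho)$ for the
variables occurring in an argument $l_i$ of base type, put
$\alpha_j\nu=\ka_j$, and let $\nu$ be $0$ elsewhere. Then
$\vec a\nu\le\vec\ka$.

We have $x\rho\in\I{\Gamma(x)\nu}$ for all $x$. If $\Gamma(x)$ is given
by an occurrence in an argument of base type, this follows from the
choice of $\nu$. Otherwise, $\Gamma(x)$ is an arrow type, namely an
argument type of $\tau_\ff(\vec a)$. Passing from $\vec\ka$ to
$\vec a\nu$ does not change the values on its positive occurrences, and
can only lower those on its negative occurrences. So it can only enlarge
its interpretation.

Consider now a call to $\fg$ in $r$ with sizes $\vec b$. Let $\vec\kb$
be $\vec b\nu$ with each $\infty$ replaced by $\kh$. For each arc of the
call, Lemma~\ref{lem-ord} gives
\[\xi(\vec\kb)+\delta\le\xi(\vec b\nu)+\delta\le\zeta(\vec a\nu)
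\le\zeta(\vec\ka),\]
where $\delta=1$ if the arc is strict and $\delta=0$ otherwise. Hence
$(\ff,\vec\ka)\succ(\fg,\vec\kb)$, and $\fg\in\I{\tau_\fg(\vec\kb)}$ by
the first induction. This set is included in
$\I{\tau_\fg(\vec b\nu)}$. Indeed, the negative occurrences of
$\tau_\fg$ carry a variable or $\infty$, and so keep their
interpretation, while the values on positive occurrences can only grow.
By $(**)$,
$r\rho\in\I{\fB^{\ff^\cA(\vec a\nu)}}\subseteq\I{\fB^{\ff^\cA(\vec\ka)}}$.
This ends both inductions.

By taking $\vec\ka=(\kh,\ldots,\kh)$, we see that every symbol belongs
to the interpretation of its simple type. As in $(**)$, so does every
term. Hence every term terminates.\qed

\section{Size algebra with multiplication}
\label{app-mult}

We prove item 4 of Theorem~\ref{thm-ext}. As in the undecidability
proofs of Rabin and Hack for vector addition systems \cite{hack}, we
compare polynomials through computations that may lose value but never
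gain any.

Let $P\in\mathbb{Z}[y_1,\ldots,y_n]$ be non-zero and let $d$ be the
degree of $P^2$. Choose $D=2^m\ge d$ such that $2^{D-d}$ bounds the
coefficients of $P^2$. Every monomial of degree at most $d$ has a
coefficient at least $2^{D-d}$ in $(2+|\vec y|)^D$. Therefore,
\[Q=(2+|\vec y|)^D+1-P^2\]
has its coefficients in $\bN$. Let $t_Q$ be a term representing $Q$ by
means of $\fz$, $\fs$, $\mf{add}$ and $\mf{mul}$. The system $\cR_P$
consists of the usual primitive recursive rules for $\mf{add}$ and
$\mf{mul}$ and, for $0\le j<m$ and $1\le i\le n$, of:
\[\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
\fg_j\,(\fs(\fs x))\,(\fs y)\,z & \fg_j\,x\,y\,(\fs z) &
\mf{e}\,(\fs x)\,\vec y & \mf{e}\,x\,\vec y[\fs y_i]_i\\
\fg_j\,(\fs x)\,\fz\,z & \fg_j\,x\,(\fs z)\,\fz &
\mf{e}\,x\,\vec y & t_Q\\
\fg_j\,x\,y\,z & \fg_{j+1}\,y\,\fz\,\fz &
\fh\,(\fs x) & \fh\,(\fg_0\,x\,\fz\,\fz)\\
\fg_m\,(\fs(\fs x))\,y\,z & \mf{e}\,x\,\vec\fz
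\end{array}\]

Assume that $P$ has no zero in $\bN^n$. Annotate $\mf{add}$ and
$\mf{mul}$ by sum and product, and take
\[\fg_j^\cA(x,y,z)=\big(x+(y+z)^2+2z\big)^{2^j},\qquad
\mf{e}^\cA(x,\vec y)=(2+x+|\vec y|)^D,\qquad\fh^\cA=0.\]
The first two rules for $\fg_j$ preserve $x+(y+z)^2+2z$. This quantity
is at least $y^2$ and at least $x$, which validates the other two rules
on the left. The first rule for $\mf{e}$ preserves $\mf{e}^\cA$. The
second one is valid because $P^2\ge1$ on $\bN^n$, and because
$\mf{e}^\cA$ is infinite when one of its arguments is. So we have a
quasi-model. There is no mutual recursion, and every recursive call has
a strict arc on its first argument. For $\fh$, this follows from
$\fg_0^\cA(x,0,0)=x$. Hence $\cR_P$ SB-terminates over the extended
algebra.

Assume now that $P(\vec p)=0$ with $\vec p\in\bN^n$, and let
$t=2+|\vec p|$. The first two rules rewrite
$\fg_j\,\num{x+2y+1}\,\num y\,\fz$ to $\fg_j\,\num x\,\num{y+1}\,\fz$.
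Hence $\fg_j\,\num{u^2}\,\fz\,\fz\to^*\fg_{j+1}\,\num u\,\fz\,\fz$ for
all $u$, and
\[\fg_0\,\num{t^D}\,\fz\,\fz~\to^*~\fg_m\,\num t\,\fz\,\fz~\to^*~
\mf{e}\,\fz\,\num{p_1}\ldots\num{p_n}~\to^*~\num{Q(\vec p)}
~=~\num{t^D+1}.\]
So $\fh\,\num{t^D+1}$ rewrites to itself.

A set of terminating systems that contains all the SB-terminating ones
therefore contains $\cR_P$ iff $P$ has no zero in $\bN^n$. By
Matiyasevich's theorem \cite{matiyasevich}, this property of $P$ is not
recursively enumerable.\qed

\end{document}
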